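\documentclass[a4paper,12pt]{amsart}
\usepackage[left=2cm,top=2cm,right=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\newcommand{\norm}[1]{{\left\|{#1}\right\|}}
\newcommand{\abs}[1]{{\left|{#1}\right|}}
\newcommand{\scal}[1]{{\left\langle{#1}\right\rangle}}
\newcommand{\set}[1]{{\left\{{#1}\right\}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ghg}{G\times\widehat{G}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
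\newcommand{\om}{\omega}
\newcommand{\vphi}{\varphi}
\newcommand{\mc}{\mathcal}
\newcommand{\ssq}{\subseteq}
\numberwithin{equation}{section}

\title{Uncertainty principles for generic Gabor frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C15, 15A03, 60B20, 14K25}
\keywords{Gabor frames, full spark, short-time Fourier transform, uncertainty principles, random matrices, torsion points}

\begin{document}

\begin{abstract}
Full spark Gabor frames exist over a finite abelian group only when the group is cyclic. We determine how far every other group is from this property. Let $G$ have order $N$, and let $\ka$ be the number of solutions of $2x=0$ in $G$. For almost all windows, the largest number of zeros of a nonzero short-time Fourier transform lies between $\ka N/4$ and $C\ka N\log^2N$. In particular, over any group of odd order, any $CN\log^2N$ of the $N^2$ time-frequency shifts of a generic window form a frame. We remove the logarithms for groups of bounded rank and for groups of prime exponent. For cyclic groups we prove the sharp uncertainty principle for every prescribed support: the short-time Fourier transform has the same maximal number of zeros as the ordinary Fourier transform. Finally, we answer in the negative a question of Krahmer, Pfander and Rashkov, who asked whether the two transforms also realize the same support sizes.
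\end{abstract}

\maketitle

\section{Introduction}

A function $\vphi$ on a finite abelian group $G$ of order $N$ has $N^2$ time-frequency shifts, which make up its Gabor frame. The inner products of a signal $f$ with these shifts form the short-time Fourier transform $V_\vphi^*f$. The linear dependencies in the frame decide how many of these coefficients can be lost before $f$ ceases to be recoverable, and they govern the applications of Gabor frames to sparse recovery and operator identification \cite{KPR08,LPW05,P13}. The corresponding question on the real line is the conjecture of Heil, Ramanathan and Topiwala \cite{HRT96}, recently disproved in \cite{FPVV26}. In the finite setting, the performance of the best window is measured by the following number, where $z(\cdot)$ counts the zeros of a function.

\begin{defn}
For a finite abelian group $G$ we put
\[Z(G)=\min_{\vphi\in\CC^G}\ \max_{f\in\CC^G\setminus\set{0}}\ z(V_\vphi^*f).\]
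\end{defn}

Almost all windows attain the minimum. For these windows, the sharp uncertainty principle says that $V_\vphi^*f$ has at least $N^2-Z(G)$ nonzero values when $f\neq0$; equivalently, any $Z(G)+1$ shifts span $\CC^G$. One always has $Z(G)\geq N-1$, and equality means that there is a \emph{full spark} Gabor frame, one in which any $N$ vectors are independent.

Equality was proved for groups of prime order by Lawrence, Pfander and Walnut \cite{LPW05}, and for all cyclic groups by Malikiosis \cite{M15}. Malikiosis later showed that it fails for every non-cyclic group \cite{M16}. His examples give $Z(G)\geq3N/2$ when $G$ contains the Klein group, and $Z(G)\geq2N-2$ when $G=(\ZZ/p\ZZ)^2$. This leaves open the actual size of $Z(G)$, which a priori could be anywhere between $N$ and $N^2$. The general inequalities in \cite{GJ11,KPR08,N23} that hold for every window are of a different nature, as they must allow for $N^2-N$ zeros. Our first main result finds the size of $Z(G)$ for all groups, up to logarithms. It shows that only the elements of order two can make $Z(G)$ much larger than $N$.

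\begin{thm}\label{general}
Let $G$ be an abelian group of order $N\geq2$, and let $\ka=\abs{\set{x\in G: 2x=0}}$. Then
\[\tfrac14\ka N\leq Z(G)\leq30\,\ka N\lceil\log 3N\rceil^2.\]
\end{thm}

The upper bound comes with numerical stability: any prescribed set of that many shifts of a random window is, with high probability, a well-conditioned frame (Theorem \ref{stable}). We have not been able to remove the logarithms in general. We do remove them for the groups on which multidimensional signals are defined, and for vector spaces over finite fields.

\begin{thm}\label{logfree}
Let $G$ be an abelian group of order $N$.
\begin{enumerate}
\item If $G$ is generated by $d$ elements, then $Z(G)\leq C_dN$, where $C_d$ depends only on $d$. If $d=2$ and $N$ is odd, then $Z(G)\leq8N$.
\item If $G=(\ZZ/p\ZZ)^d$ with $p$ an odd prime, then $Z(G)\leq CN$, where $C$ is an absolute constant.
\item If $G=(\ZZ/2\ZZ)^d$, then $Z(G)=N(N-1)/2$.
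\end{enumerate}
\end{thm}

Over cyclic groups, where $Z(G)$ is known, the open question concerns signals of given support size. Krahmer, Pfander and Rashkov \cite{KPR08} asked whether, for almost all windows, the possible numbers of zeros of $V_\vphi^*f$ for such signals are the same as the possible numbers of zeros of $\widehat f$. They proved this for $N$ prime, and one of the two inclusions was obtained for all $N$ in \cite{M16}. We prove that the largest possible numbers always agree, even for each individual support.

\begin{thm}\label{cyclic}
Let $G$ be cyclic. For almost all $\vphi\in\CC^G$ and every nonempty $S\ssq G$,
\[\max_f z(V_\vphi^*f)=\max_f z(\widehat f\,),\]
where $f$ runs over the nonzero functions vanishing outside $S$.
\end{thm}

The question as it was posed, however, has a negative answer, for instance when $N=39$ (Theorem \ref{counter}).

Section \ref{BG} contains the definitions and two basic reductions. Theorem \ref{general} is proved in section \ref{ALL} by a random matrix argument. Theorem \ref{logfree} is proved in section \ref{LF}, where the main tool is the count of torsion points on divisors of abelian varieties. Section \ref{UNC} is devoted to cyclic groups.

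\section{Background}\label{BG}

\subsection{Notation}
The group $G$ is written additively, $\widehat G$ is its group of characters, and $N$ and $\ka$ keep the meaning they have in Theorem \ref{general}. The space $\CC^G$ has the inner product $\scal{f,h}=\sum_gf(g)\overline{h(g)}$ and the standard basis $(e_g)_{g\in G}$. For $S\ssq G$, the functions vanishing outside $S$ form the subspace $\CC^S$. We write $\widehat f(\xi)=\sum_gf(g)\xi(g)$, and $\norm{f}_0$ is the size of the support of $f$. For a matrix $A$, the operator norm is $\norm{A}$ and the Schatten norms are given by $\norm{A}_{2r}^{2r}=\Tr(A^*A)^r$. Logarithms are natural.

\subsection{Definitions}
For $\la=(x,\xi)\in\ghg$, the \emph{time-frequency shift} $\pi(\la)=M_\xi T_x$ acts by
\[\pi(\la)f(g)=\xi(g)f(g-x).\]
These unitary operators commute up to a phase, and
\begin{equation}\label{orth}
\Tr\bigl(\pi(\la)^*\pi(\mu)\bigr)=N\delta_{\la\mu}.
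\end{equation}
They are therefore a basis of the space of operators on $\CC^G$, and they have no common invariant subspace other than $0$ and $\CC^G$. For $\La\ssq\ghg$, the \emph{Gabor system} $(\vphi,\La)$ is the family $(\pi(\la)\vphi)_{\la\in\La}$. The \emph{short-time Fourier transform} with window $\vphi$ is
\[V_\vphi^*f(\la)=\scal{f,\pi(\la)\vphi}.\]

\subsection{Deficient sets}

\begin{defn}
A set $\La\ssq\ghg$ is \emph{deficient} if there is no $\vphi$ for which $(\vphi,\La)$ spans $\CC^G$.
\end{defn}

\begin{prop}\label{generic}
The largest cardinality of a deficient set is $Z(G)$, and almost all windows attain the minimum in the definition of $Z(G)$.
\end{prop}

\begin{proof}
If $\La$ is deficient, then for every $\vphi$ there is $f\neq0$ such that $V_\vphi^*f$ vanishes on $\La$. If $\La$ is not deficient, some $N\times N$ minor of the matrix with columns $\pi(\la)\vphi$, $\la\in\La$, is a nonzero polynomial in $\vphi$. Almost all $\vphi$ avoid the zeros of these finitely many polynomials. For such $\vphi$, the zero set of $V_\vphi^*f$ is deficient for every $f\neq0$.
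\end{proof}

The next lemma is the hereditary property of \cite{M16}, with the zeros counted.

\begin{lemma}\label{hered}
If $H$ is a subgroup of $G$, then $Z(H)/\abs{H}\leq Z(G)/\abs{G}$.
\end{lemma}

\begin{proof}
Let $\La\ssq H\times\widehat H$ be deficient, and let $\La'$ consist of the pairs $(x,\xi)\in H\times\widehat G$ with $(x,\xi|_H)\in\La$. Then $\abs{\La'}=[G:H]\abs{\La}$. Restriction to $H$ maps the vectors of $(\vphi,\La')$ to vectors of $(\vphi|_H,\La)$, and these do not span $\CC^H$. Hence $\La'$ is deficient.
\end{proof}

\section{Gabor frames over arbitrary abelian groups}\label{ALL}

The lower bound in Theorem \ref{general} follows by applying the computation made in \cite{M16} for the Klein group to all elements of order two.

\begin{prop}\label{lower}
We have $Z(G)\geq N(\ka-1)/2$.
\end{prop}

\begin{proof}
There are $N(\ka-1)/2$ pairs $(x,\xi)$ with $2x=0$ and $\xi(x)=-1$. For each of them, the substitution $g\mapsto g+x$ changes the sign of
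\[\scal{M_\xi T_x\vphi,\bar\vphi}=\sum_{g\in G}\xi(g)\vphi(g-x)\vphi(g).\]
All these shifts of $\vphi$ are thus orthogonal to $\bar\vphi$, so the pairs form a deficient set.
\end{proof}

Together with $Z(G)\geq N-1$, this gives $Z(G)\geq\ka N/4$. The upper bound is a consequence of the following theorem.

\begin{thm}\label{stable}
Let $0<\delta,\varepsilon<1$ and $r=\lceil\log(2N/\varepsilon)\rceil$. Let $\La\ssq\ghg$ be any set of
\[n\geq30\,\delta^{-2}r^2\ka N\]
elements, and let the coordinates of $\vphi$ be independent complex Gaussians with mean $0$ and $\EE\abs{\vphi(g)}^2=1$. Then, with probability at least $1-\varepsilon$,
\[(1-\delta)n\norm{f}^2\leq\sum_{\la\in\La}\abs{V_\vphi^*f(\la)}^2\leq(1+\delta)n\norm{f}^2\qquad\text{for all }f\in\CC^G.\]
\end{thm}

Indeed, if $\abs{\La}>30\ka N\lceil\log3N\rceil^2$, the theorem applies with $\varepsilon=2/3$ and some $\delta<1$, so $\La$ is not deficient. Theorem \ref{general} then follows from Proposition \ref{generic}.

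For cyclic groups, the conditioning of Gabor systems with a random window was studied by Pfander and Rauhut \cite{PR10} when there are fewer than $N$ vectors, and by Salanevich \cite{S19} in the redundant case. We apply the noncommutative Khintchine inequality twice, a device that goes back to Haagerup and Pisier \cite{HP93}. The inequality \cite{B01,LP86} says that, for matrices $A_1,\dotsc,A_m$ of equal size and independent Gaussians $\gamma_i$ as above,
\begin{equation}\label{nck}
\EE\Bigl\|\sum_i\gamma_iA_i\Bigr\|_{2r}^{2r}\leq(2r-1)!!\,\max\set{\norm{R}_{2r}^{2r},\norm{C}_{2r}^{2r}}.
\end{equation}
Here $R$ and $C$ are the block row and the block column with entries $A_i$. (The complex case follows from the real one by separating the real and imaginary parts of the $\gamma_i$.) We note that $(2r-1)!!\leq r^r$.

The structure of the group enters only through the next lemma.

\begin{lemma}\label{tensor}
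If $\abs{\La}=n$, the operator $W=\sum_{\la\in\La}\pi(\la)\otimes\pi(\la)^*$ on $\CC^{G\times G}$ satisfies $\norm{W}^2\leq\ka nN$.
\end{lemma}

\begin{proof}
By \eqref{orth} we have $\Tr W^*W=nN^2$. It suffices to show that the eigenspace $E$ of the largest eigenvalue of $W^*W$ has dimension at least $N/\ka$.

Conjugation by $\pi(\mu)$ multiplies $\pi(\la)$ by a phase and $\pi(\la)^*$ by the inverse phase. So $W$ commutes with all the unitaries $\pi(\mu)\otimes\pi(\mu)$, and $E$ is invariant under them. The operator $M_\xi\otimes M_\xi$ is multiplication by $\xi(g+h)$. Hence $E$ contains a nonzero function supported on a set of the form $\set{(g,h):g+h=c}$. Its image under $T_x\otimes T_x$ lies in $E$ and is supported on $\set{(g,h):g+h=c+2x}$. As $2x$ takes $N/\ka$ values, we obtain $N/\ka$ nonzero elements of $E$ with disjoint supports.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
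Put $\Phi(X)=\sum_{\la\in\La}\pi(\la)X\pi(\la)^*$. The frame operator of $(\vphi,\La)$ is $\Phi(\vphi\vphi^*)$, its expectation is $nI$, and we must bound the probability that $\norm{\Phi(\vphi\vphi^*)-nI}>\delta n$.

Let $\psi$ be an independent copy of $\vphi$. The vectors $u=(\vphi+\psi)/\sqrt2$ and $v=(\vphi-\psi)/\sqrt2$ are again independent copies of $\vphi$, and $\vphi\vphi^*-\psi\psi^*=uv^*+vu^*$. Jensen's inequality gives
\[\EE\norm{\Phi(\vphi\vphi^*)-nI}^{2r}\leq\EE\norm{\Phi(uv^*+vu^*)}^{2r}\leq4^r\,\EE\Bigl\|\sum_{g,h}u(g)\overline{v(h)}A_{gh}\Bigr\|_{2r}^{2r},\]
where $A_{gh}=\Phi(e_ge_h^*)$. We apply \eqref{nck} first in $u$ and then in $\bar v$, each time bounding the maximum by the sum. The result is
\begin{equation}\label{four}
\EE\norm{\Phi(\vphi\vphi^*)-nI}^{2r}\leq(4r^2)^r\sum_{j=1}^4\norm{B_j}_{2r}^{2r}.
\end{equation}
Here $B_1$ and $B_2$ are the block row and the block column formed by all the $A_{gh}$, and
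\[B_3=\sum_{g,h}e_ge_h^*\otimes A_{gh},\qquad B_4=\sum_{g,h}e_he_g^*\otimes A_{gh}.\]

We claim that $\norm{B_j}^2\leq\ka nN$ for all $j$. By \eqref{orth},
\[B_1B_1^*=\sum_{g,h}A_{gh}A_{gh}^*=\sum_{\la,\mu\in\La}\Tr\bigl(\pi(\la)^*\pi(\mu)\bigr)\pi(\la)\pi(\mu)^*=nN\cdot I.\]
Since $A_{gh}^*=A_{hg}$, the matrix $B_2^*B_2$ is the same. Next, $B_3=\sum_{\la\in\La}w_\la w_\la^*$ with $w_\la=\sum_ge_g\otimes\pi(\la)e_g$. These vectors are orthogonal and have squared norm $N$, so $\norm{B_3}^2=N^2\leq nN$. Finally, if $\Sigma$ denotes the exchange of the two tensor factors, then
\[B_4=\sum_{\la\in\La}(I\otimes\pi(\la))\,\Sigma\,(I\otimes\pi(\la)^*)=\Sigma W,\]
and Lemma \ref{tensor} completes the proof of the claim.

Every $B_j$ has rank at most $N^2$, so the right side of \eqref{four} is at most $4N^2(4r^2\ka nN)^r$. By Markov's inequality, the probability in question is at most
\[4N^2\left(\frac{4r^2\ka N}{\delta^2n}\right)^r\leq4N^2\left(\frac{2}{15}\right)^r\leq4N^2e^{-2r}\leq\varepsilon.\qedhere\]
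\end{proof}

\section{Groups of bounded rank or of prime exponent}\label{LF}

Theorem \ref{logfree} rests on three lemmata.

\begin{lemma}\label{theta}
For every $d$ there is a constant $C_d$ such that $Z((\ZZ/n\ZZ)^d)\leq C_dn^d$ for all $n$. If $n$ is odd, then $Z((\ZZ/n\ZZ)^2)\leq8n^2$.
\end{lemma}

\begin{lemma}\label{descent}
Let $p$ be an odd prime and put $b_d=p^{-d}Z((\ZZ/p\ZZ)^d)$. For $d\geq2$,
\[b_d\leq b_{d-1}+p^{1-d/2}\sqrt{b_d}+\tfrac12p^{2-d}b_d^2.\]
\end{lemma}

\begin{lemma}\label{atkinson}
For every $G$ we have $Z(G)\leq N(N-1)/2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{logfree}]
A group of exponent $n$ with $d$ generators embeds in $(\ZZ/n\ZZ)^d$, so (1) follows from Lemmata \ref{hered} and \ref{theta}. For (2), we have $b_1\leq b_2\leq8$, and Theorem \ref{general} gives $b_d=O((d\log p)^2)$. Inserting this in the error terms of Lemma \ref{descent} and summing, we get
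\[b_d\leq8+O\Bigl(\sum_{j\geq3}\bigl(p^{1-j/2}j\log p+p^{2-j}(j\log p)^4\bigr)\Bigr)=8+O\bigl(p^{-1/2}\log p\bigr),\]
with absolute implied constants. In (3) we have $\ka=N$, and the bounds of Proposition \ref{lower} and Lemma \ref{atkinson} coincide.
\end{proof}

We now prove the lemmata. The standard facts on abelian varieties that we use can be found in \cite{BL04}.

\subsection{Proof of Lemma \ref{theta}}
By Lemma \ref{hered} we may assume $d\geq2$. Let $A=\CC^d/(\ZZ^d+\Omega\ZZ^d)$ be a principally polarized abelian variety, with theta divisor $\Theta$. The functions
\[\theta_g(w)=\sum_{m\in\ZZ^d,\ m\equiv g\bmod n}\exp\bigl(\pi i\,m^T\Omega m/n+2\pi i\,m^Tw\bigr),\qquad g\in(\ZZ/n\ZZ)^d,\]
are a basis of the sections of $\mc O(n\Theta)$. We take the window $\vphi(g)=\theta_g(0)$. Completing the square shows that, for $x,\xi\in\ZZ^d$,
\[\theta_g\Bigl(\frac{\xi-\Omega x}{n}\Bigr)=e^{-\pi i\,x^T\Omega x/n}\,e^{2\pi i\,\xi^Tg/n}\,\vphi(g-x).\]
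Thus $V_\vphi^*f(x,\xi)=0$ precisely when the section $\sum_g\overline{f(g)}\theta_g$ vanishes at the $n$-torsion point $(\xi-\Omega x)/n$. Consequently, for every choice of $A$,
\begin{equation}\label{divisor}
\text{some divisor }D\in\abs{n\Theta}\text{ contains at least }Z((\ZZ/n\ZZ)^d)\text{ points of }A[n].
\end{equation}

\medskip\noindent
\emph{The case $d=2$, $n$ odd.} We use Lang's argument with homotheties \cite{L65}. Let $t_1,\dotsc,t_6\in\CC$ be algebraically independent over $\QQ$, put $K=\QQ(t_1,\dotsc,t_6)$, and let $A$ be the Jacobian of $y^2=x^6+t_1x^5+\dotsb+t_6$. This generic Jacobian is simple, so every curve on it has geometric genus at least $2$. The monodromy group of the family is $\Sp_4(\ZZ)$ \cite{AC79}, and the cyclotomic character of $K$ is surjective. Hence the Galois group of $K$ acts on $A[n]$ through the whole of $\GSp_4(\ZZ/n\ZZ)$. As $n$ is odd, there is an automorphism $\sigma$ of $\CC$ over $K$ with $P^\sigma=2P$ for all $P\in A[n]$.

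Let $C$ be an irreducible component of the divisor $D$ in \eqref{divisor}. Then
\[C\cap A[n]\ssq C\cap[2]^{-1}(C^\sigma).\]
Suppose that $C\ssq[2]^{-1}(C^\sigma)$. Then $[2]$ maps $C$ onto $C^\sigma$. The two curves have the same geometric genus, which is at least $2$, so this map is birational. The projection formula now gives $\Theta\cdot C^\sigma=[2]^*\Theta\cdot C=4\,\Theta\cdot C$, whereas $\Theta\cdot C^\sigma=\Theta\cdot C>0$. This is a contradiction. The intersection is therefore proper, and
\[\abs{C\cap A[n]}\leq C\cdot[2]^*C^\sigma=4\,C\cdot C^\sigma.\]
Curves on an abelian surface have nonnegative intersection numbers. Summing over the components, we obtain $\abs{D\cap A[n]}\leq4\,D\cdot D^\sigma=4n^2\Theta^2=8n^2$.

\medskip\noindent
\emph{The general case.} Here we quote the bound of Galateau and Mart\'inez \cite{GM17}, which is used nowhere else in the paper. Let $A$ be an abelian variety of dimension $d$ over a number field, with a fixed projectively normal embedding by a symmetric line bundle. Then there is a constant $c$ such that a subvariety of $A_{\overline\QQ}$ which is cut out in $A$ by forms of degree at most $j$ contains at most $cj^d$ maximal torsion cosets.

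We fix a Jacobian $A$ of dimension $d$ over a number field whose geometric endomorphism ring is $\ZZ$; see \cite{Z00} for its existence. We embed it by $3\Theta$. As $A$ is simple, its proper torsion cosets are points. The sections vanishing on a given set of torsion points form a subspace defined over $\overline\QQ$, so the divisor $D$ in \eqref{divisor} can be taken over $\overline\QQ$.

Each irreducible component $C_i$ of $D$ is numerically equivalent to $j_i\Theta$, where $j_i\geq1$ and $\sum j_i\leq n$. The system $\abs{3j_i\Theta-C_i}$ is a translate of $\abs{2j_i\Theta}$, so it has no base points. By projective normality, $C_i$ is then cut out by forms of degree $j_i$. Hence $D$ contains at most $c\sum j_i^d\leq cn^d$ torsion points.\qed

\subsection{Proof of Lemma \ref{descent}}
We identify $\ghg$ with $\FF_p^{2d}$, equipped with the symplectic form $[(x,\xi),(y,\eta)]=\xi\cdot y-\eta\cdot x$. Let $\La$ be a deficient set of $L=b_dN$ elements, where $N=p^d$. For nonzero $u\in\FF_p^{2d}$ and $c\in\FF_p$ put
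\[\La_c(u)=\set{\la\in\La:[u,\la]=c}.\]
Let $k(u)$ be the number of two-element subsets $\set{\la,\mu}\ssq\La$ with $\la-\mu\in\FF_pu$. We claim that
\begin{equation}\label{slice}
\min_c\abs{\La_c(u)}-k(u)\leq b_{d-1}p^{d-1}\qquad\text{for all }u\neq0.
\end{equation}

For each $F\in\Sp_{2d}(\FF_p)$ there is a Clifford unitary that conjugates every $\pi(\la)$ to a multiple of $\pi(F\la)$. So $F$ maps deficient sets to deficient sets, and we may assume that $u=(0,\dotsc,0,1)$. Then $\La_c(u)$ consists of the $(x,\xi)\in\La$ with $x_d=c$. Let $\La_c'\ssq\FF_p^{2d-2}$ be obtained from it by deleting the coordinates $x_d$ and $\xi_d$. We have $\abs{\La_c'}\geq\abs{\La_c(u)}-k(u)$.

If \eqref{slice} fails, no $\La_c'$ is deficient, and almost every window $\psi$ on $\FF_p^{d-1}$ makes all the systems $(\psi,\La_c')$ span. Let $\vphi$ equal $\psi$ on the hyperplane $g_d=0$ and vanish elsewhere. Then $(\vphi,\La_c(u))$ spans the functions supported on $g_d=c$. Hence $(\vphi,\La)$ spans $\CC^G$. This contradiction proves the claim.

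Now choose $u\neq0$ uniformly at random. For $\la\neq\mu$, the probability that $[u,\la-\mu]=0$ is less than $1/p$. Therefore
\[\EE\sum_c\Bigl(\abs{\La_c(u)}-\frac Lp\Bigr)^2=\EE\sum_c\abs{\La_c(u)}^2-\frac{L^2}p\leq L,\]
which gives $\EE\min_c\abs{\La_c(u)}\geq L/p-\sqrt L$. Also,
\[\EE\,k(u)=\binom L2\frac{p-1}{N^2-1}\leq\frac{pL^2}{2N^2}.\]
Averaging \eqref{slice} and dividing by $p^{d-1}$ yields the lemma.\qed

\subsection{Proof of Lemma \ref{atkinson}}
The argument follows Atkinson's treatment of spaces of matrices of bounded rank \cite{A83}. Let $\La$ be deficient and let $\mc A$ be the span of the $\pi(\la)$, $\la\in\La$, so that $\dim\mc A=\abs{\La}$. Let $r<N$ be the largest dimension of a space $\mc A\vphi$, and let $U$ be the set of windows attaining it.

We first show that, if $\vphi\in U$ and $A\in\mc A$ satisfies $A\vphi=0$, then the image of $A$ lies in $\mc A\vphi$. Choose $A_1,\dotsc,A_r\in\mc A$ such that the $A_i\vphi$ are a basis of $\mc A\vphi$. For any $h\in\CC^G$ and $t\neq0$, the $r+1$ vectors
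\[A_1(\vphi+th),\dotsc,A_r(\vphi+th),\quad Ah=t^{-1}A(\vphi+th)\]
are dependent. Letting $t\to0$ gives $Ah\in\mc A\vphi$.

Since $\mc A\pi(\mu)=\pi(\mu)\mc A$, the proper subspace $\bigcap_{\vphi\in U}\mc A\vphi$ is invariant under all time-frequency shifts, and so it is zero. We can thus choose $\vphi_1,\dotsc,\vphi_m\in U$ so that the spaces $E_j=\mc A\vphi_1\cap\dotsb\cap\mc A\vphi_j$ decrease strictly to $E_m=0$. In particular $\dim E_j\leq N-j$.

Let $\mc A_j$ consist of the elements of $\mc A$ that annihilate $\vphi_1,\dotsc,\vphi_j$. Their images lie in $E_j$. Hence $\mc A_m=0$, and $A\mapsto A\vphi_j$ embeds $\mc A_{j-1}/\mc A_j$ in $E_j$. It follows that $\abs{\La}\leq\sum_{j=1}^m(N-j)\leq N(N-1)/2$.\qed

\section{Uncertainty principles over cyclic groups}\label{UNC}

In this section $G=\ZZ/N\ZZ$, and we identify $\widehat G$ with $G$ by means of $\om=e^{2\pi i/N}$. As in \cite{KPR08,M16}, we consider the sets
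\[F=\set{(\norm{f}_0,\|\widehat f\|_0):f\neq0},\qquad
F_\vphi=\set{(\norm{f}_0,\|V_\vphi^*f\|_0-N^2+N):f\neq0}.\]
In both, the second coordinate is $N$ minus the number of zeros of the transform.

\begin{prob}[\cite{KPR08}]\label{kpr}
Do the sets $F$ and $F_\vphi$ coincide for almost every window $\vphi$?
\end{prob}

It was shown in \cite{M16} that $F\ssq F_\vphi$ for almost all $\vphi$. By Theorem \ref{cyclic}, every element of $F_\vphi$ is coordinatewise at least as large as some element of $F$. The two sets therefore have the same minimal elements. We will see that they are nevertheless different in general.

\subsection{Proof of Theorem \ref{cyclic}}
The main step is to degenerate the span of an arbitrary Gabor system to a coordinate subspace. The idea of isolating a product of Vandermonde determinants by minimizing a second moment is taken from \cite{M15}, where $\abs{\La}=N$ and there is only one minor. For smaller $\La$ we need one minor to dominate all the others.

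\begin{lemma}\label{degenerate}
Let $\La\ssq\ghg$ have $n$ elements, $1\leq n\leq N$. There are a set $B\ssq G$ of $n$ elements and windows $\vphi_t$ such that $(\vphi_t,\La)$ is linearly independent for small $t>0$, and its span tends to $\CC^B$ as $t\to0$.
\end{lemma}

\begin{proof}
Write $\La=\set{(x_i,\xi_i):1\leq i\leq n}$, with integers $0\leq x_1\leq\dotsb\leq x_n<N$. Fix an irrational number $\tau$ and put
\[\vphi_t(a)=t^{w(a)},\qquad w(a)=\min\set{(m-\tau)^2:m\in\ZZ,\ m\equiv a\bmod N}.\]
Each of these minima is attained at a single $m$. Consider the matrix with columns $M_{\xi_i}T_{x_i}\vphi_t$. The terms in the expansions of its $n\times n$ minors are
\[\pm\,\om^{\sum\xi_ig_i}\,t^{\sum w(g_i-x_i)},\]
one for each $n$-tuple of distinct residues $g_i$. The terms of least exponent thus correspond bijectively to the minimizers of
\[c(g)=\sum_{i=1}^n(g_i-x_i-\tau)^2\]
among the vectors $g\in\ZZ^n$ whose coordinates are distinct modulo $N$. Permuting coordinates with equal $x_i$ does not change $c$. We call a minimizer \emph{sorted} if it increases on each such group of coordinates.

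Put $x_{n+1}=x_1+N$ and $g_{n+1}=g_1+N$. Every sorted minimizer satisfies
\begin{equation}\label{chain}
g_1<g_2<\dotsb<g_n<g_1+N.
\end{equation}
Otherwise $g_i>g_{i+1}$ for some $i\leq n$ with $x_i<x_{i+1}$, and exchanging these two values lowers $c$ by $2(g_i-g_{i+1})(x_{i+1}-x_i)$. For $i=n$, the exchange replaces $(g_1,g_n)$ by $(g_n-N,g_1+N)$. Conversely, any integer vector satisfying \eqref{chain} has distinct coordinates modulo $N$.

Next we show that there is only one sorted minimizer. If $g$ and $g'$ are two, their coordinatewise maximum $g^+$ and minimum $g^-$ satisfy \eqref{chain}, and $c(g^+)+c(g^-)=c(g)+c(g')$. So $g^+$ and $g^-$ are minimizers too. But
\[0=c(g^+)-c(g^-)\in-2\tau\sum_i(g_i^+-g_i^-)+\ZZ.\]
Since $\tau$ is irrational, we get $g^+=g^-$, that is, $g=g'$.

In this minimizer, $x_i=x_{i+1}$ implies $g_{i+1}=g_i+1$. Otherwise, by strict convexity, replacing one of $g_i$ and $g_{i+1}$ by $g_i+1$ would lower $c$ and preserve \eqref{chain}.

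Let $B$ be the set of residues of the $g_i$. All terms of least exponent belong to the minor with rows $B$, and their sum is
\[\pm\,t^{c(g)}\prod_x\det\bigl(\om^{\xi_ig_j}\bigr)_{i,j:\ x_i=x_j=x}.\]
In each factor the $\xi_i$ are distinct and the $g_j$ are consecutive, so the factor is a nonzero multiple of a nonzero Vandermonde determinant. After division by $t^{c(g)}$, the minor with rows $B$ therefore has a nonzero limit, and all other minors tend to $0$. The Pl\"ucker coordinates of the span thus tend to those of $\CC^B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
Fix $S$, and let $m\leq N-1$ be the largest number of zeros of $\widehat h$ for nonzero $h\in\CC^S$. Let $\La$ be any set of $m+1$ shifts. Conjugation by the Fourier transform permutes the time-frequency shifts up to phases. So Lemma \ref{degenerate} also provides windows $\vphi_t$ for which the span of $(\vphi_t,\La)$ tends to the span $E$ of $m+1$ distinct characters.

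By the definition of $m$, no nonzero element of $\CC^S$ is orthogonal to $E$. In other words, restriction to $S$ maps $E$ onto $\CC^S$. This is an open condition on the subspace, so it holds for the span of $(\vphi_t,\La)$ when $t$ is small. Hence some minor with rows $S$ of the matrix of $(\vphi,\La)$ is a nonzero polynomial in $\vphi$. There are finitely many choices of $S$ and $\La$. For almost all $\vphi$ we conclude that $z(V_\vphi^*f)\leq m$ for every $S$ and every nonzero $f\in\CC^S$.

Conversely, if $\vphi$ has no zero coordinate and $h$ attains $m$, then $f=h/\bar\vphi$ satisfies $V_\vphi^*f(0,\xi)=\widehat h(-\xi)$. So $z(V_\vphi^*f)\geq m$.
\end{proof}

Lower bounds for the support of the Fourier transform now transfer without loss. For example, Meshulam \cite{Mes06} proved that $\|\widehat h\|_0\geq u(\norm{h}_0)$ for $h\neq0$, where $u$ is the piecewise linear function interpolating $k\mapsto N/k$ at the divisors of $N$. Since $u$ is decreasing, we obtain the following.

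\begin{cor}
For almost all $\vphi\in\CC^G$ and all $f\neq0$,
\[\|V_\vphi^*f\|_0\geq N^2-N+\frac{N}{d_1d_2}\bigl(d_1+d_2-\norm{f}_0\bigr),\]
where $d_1<d_2$ are consecutive divisors of $N$ with $d_1\leq\norm{f}_0\leq d_2$.
\end{cor}

\subsection{The answer to Problem \ref{kpr}}

\begin{thm}\label{counter}
Let $N=pq$, where $p$ and $q$ are odd primes and $q>4p$. Then $(6,N-p-q)$ belongs to $F_\vphi$ for almost all $\vphi$, and it does not belong to $F$.
\end{thm}

\begin{proof}
We identify $G$ with $\ZZ/p\ZZ\times\ZZ/q\ZZ$. Its characters are $(a,b)\mapsto\alpha^{as}\beta^{bt}$, where $\alpha=e^{2\pi i/p}$ and $\beta=e^{2\pi i/q}$.

\medskip\noindent
\emph{The pair belongs to $F_\vphi$.} We regard the coordinates of $\psi=\bar\vphi$ as independent variables. Let $S=\set{0,1,2}\times\set{0,1}$ and $S'=S+(0,3)$. For $b=0,1$, let $r_b$ be the vector with coordinates $\psi(a,b)/\psi(a,b+3)$, $a=0,1,2$, and let $(c_0,c_1,c_2)$ be the cross product $r_0\times r_1$. Define $f\in\CC^S$ by
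\[f(a,b)=\frac{(-1)^bc_a}{\psi(a,b+3)}.\]
Its six values are nonzero rational functions of the variables indexed by $S\cup S'$. The values of $V_\vphi^*f$ are, in some order,
\[R(y,s,t)=\sum_{(a,b)\in S}f(a,b)\,\psi((a,b)+y)\,\alpha^{as}\beta^{bt}.\]
It suffices to show that exactly $p+q$ of these rational functions vanish identically.

If $S+y\not\ssq S\cup S'$, then $R$ contains a variable on which $f$ does not depend, with a nonzero coefficient, so $R\neq0$. Otherwise $y=(a_0,0)$ or $y=(a_0,3)$, where $a_0=0$ unless $p=3$.

Let $y=(a_0,0)$. If $a_0=s=0$, then $R=c\cdot r_0-\beta^tc\cdot r_1=0$, which gives $q$ zeros. In the remaining cases the operator $(Ur)(a)=\alpha^{as}r(a+a_0)$ on $\CC^3$ is not scalar. Setting $\psi=1$ on $S'$ gives
\[R=\det(r_0,r_1,Ur_0)-\beta^t\det(r_0,r_1,Ur_1).\]
The two determinants are nonzero polynomials of different degrees in $r_0$, so $R\neq0$.

Let $y=(a_0,3)$. Then
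\[R=\sum_{a=0}^2c_a\alpha^{as}\left(\frac{\psi(a+a_0,3)}{\psi(a,3)}-\beta^t\,\frac{\psi(a+a_0,4)}{\psi(a,4)}\right).\]
For fixed nonzero values of $\psi$ on $S'$, the vector $c$ ranges over all of $\CC^3$. So $R$ vanishes identically if and only if all three brackets do, that is, if and only if $a_0=t=0$. This gives $p$ further zeros.

\medskip\noindent
\emph{The pair does not belong to $F$.} Suppose that $\norm{h}_0=6$ and $z(\widehat h)=p+q$. Let $J$ be the set of second coordinates in the support of $h$, and write
\[\widehat h(s,t)=\sum_{b\in J}h_b(s)\beta^{bt},\qquad h_b(s)=\sum_ah(a,b)\alpha^{as}.\]
By Chebotarev's theorem, all minors of the Fourier matrix of order $q$ are nonzero (see \cite{T05}). So each row $\widehat h(s,\cdot)$ either vanishes identically or has at most $\abs{J}-1\leq5$ zeros. Since $5p<p+q<2q$, exactly one row vanishes identically. After a modulation we may assume that it is the row $s=0$.

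Then $h_b(0)=0$ for all $b$. So each $b\in J$ occurs at least twice in the support, and $\abs{J}\leq3$. The other $p-1$ rows contain $p$ zeros in total, and at most two each. Hence some row $s\neq0$ has two zeros $t_1,t_2$. As $p$ is odd, some row $s'\neq0$ has exactly one zero $t_3$. It follows that $J=\set{b_1,b_2,b_3}$, and that each $h(\cdot,b_i)$ has exactly two nonzero values, which are opposite. In particular,
\[\rho_i=h_{b_i}(s')/h_{b_i}(s)\]
is a well-defined nonzero element of $\QQ(\alpha)$.

The vector $(h_{b_i}(s))_i$ is a nonzero multiple of the cross product of $(\beta^{b_it_1})_i$ and $(\beta^{b_it_2})_i$. With indices read modulo $3$, the equation $\widehat h(s',t_3)=0$ therefore takes the form
\[\sum_{i=1}^3\rho_i(\beta^{u_i}-\beta^{v_i})=0,\qquad d_i:=u_i-v_i=(b_{i+1}-b_{i+2})(t_1-t_2).\]
The $d_i$ are nonzero modulo $q$, and their sum is zero. Any six distinct $q$-th roots of unity are linearly independent over $\QQ(\alpha)$, so the coefficients of each power of $\beta$ cancel. The three edges $\set{u_i,v_i}$ thus form a multigraph with no vertex of degree one. Either they coincide or they form a triangle.

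If they coincide, then $d_i=\pm d_1$ for all $i$, which contradicts $\sum d_i=0$ because $q>3$. So they form a triangle. Traversing it gives signs $\epsilon_i$ such that $\sum\epsilon_id_i=0$ and $\epsilon_1\rho_1=\epsilon_2\rho_2=\epsilon_3\rho_3$. The signs are equal, since otherwise $2d_i=0$ for some $i$. Hence $\rho_1=\rho_2=\rho_3$, and the rows $s$ and $s'$ are proportional. This is impossible, as they have different numbers of zeros.
\end{proof}

\end{document}
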